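\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[A criterion for local Minkowski units]{A short proof of the Lee--Lim criterion for local Minkowski units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Lim found a cohomological criterion for local Minkowski units in extensions whose Galois group is the product of a cyclic $p$-group and a group of order prime to $p$. We prove their theorem in about a page, using no representation theory beyond Maschke's theorem and Nakayama's lemma. The same argument gives a criterion for every Galois group with a normal Sylow $p$-subgroup.
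\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$ and a Galois extension $K/k$ of number fields, with group $G$, in which every infinite place of $k$ splits completely. Write $E_K$ for the unit group of $K$ modulo roots of unity, and put $\EE_K=\Z_p\otimes E_K$. If $r_k$ is the unit rank of $k$, the Dirichlet--Herbrand theorem (cf.\ \cite[Thm.~I.3.7]{Gras}) states that
\begin{equation}\label{DH}
\Q\oplus(\Q\otimes E_K)\cong \Q[G]^{r_k+1}
\end{equation}
as $\Q[G]$-modules. The simplest integral structure compatible with \eqref{DH} is
\begin{equation}\label{isoM}\tag{M}
\EE_K\cong \Z_p[G]/(\tr_G)\oplus\Z_p[G]^{r_k},
\qquad\text{where } \tr_G=\sum_{g\in G}g .
\end{equation}
When $r_k=0$ and this isomorphism of $\Z_p[G]$-modules holds, $K/k$ is said to have a \textit{local Minkowski unit} at $p$.

For abelian extensions with $r_k=0$, Burns \cite{Burns} characterized \eqref{isoM} by factor equivalence and cohomology (cf.\ \cite[Rem.~3.7]{LL}). For cyclic $p$-extensions, the lattice $\EE_K$ has been studied through Yakovlev diagrams in \cite{BLM,KL}. Some arithmetic input is always needed: for $p$ odd and $G$ a $p$-group, Kataoka and Ozaki \cite{KO} realized every lattice of the right rational type by units, up to free summands. Recently, Lee and Lim showed that for a large family of groups, not necessarily abelian, one cohomology group decides the question.

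\begin{introthm}[{Lee--Lim \cite[Thm.~1]{LL}}]\label{theo-main}
Suppose that $G=P\times H$, with $P$ a cyclic $p$-group and $p\nmid |H|$. Then Isomorphism~\eqref{isoM} is equivalent to $H^1(P,E_K)\cong\Z/|P|\Z$.
\end{introthm}

The proof in \cite{LL}, the only one we know of, passes to a splitting field of $H$ and invokes Jones's theorem \cite{Jones} on the indecomposable lattices of a direct product. It then finds the Krull--Schmidt decomposition one character of $H$ at a time, and descends to $\Z_p$.

The purpose of this note is to give a proof that needs none of these steps. We identify $H^1(P,E_K)$ with the torsion of the coinvariants $(\EE_K)_P$. If this torsion is cyclic, we show that $(\EE_K)_P$ has $r_k+1$ generators over $\Z_p[H]$. They lift to generators of $\EE_K$ over $\Z_p[G]$, and \eqref{DH} leaves room for exactly one relation among them, which is the trace. Remark~\ref{rema-credit} records what this argument owes to \cite{LL}.

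\vskip 7pt

The product decomposition of $G$ is used only to see that $H$ acts trivially on the torsion. Hence the proof also gives the following result. Its second part confirms a suggestion about semidirect products made in \cite[Rem.~3.8]{LL}.

\begin{introthm}\label{theo-normal}
Suppose that $G$ has a normal Sylow $p$-subgroup $P$.
\begin{enumerate}
\item Isomorphism~\eqref{isoM} holds if and only if $\widehat H^{-1}(P,E_K)$ is a cyclic group on which $G/P$ acts trivially.
\item If $P$ is cyclic, Isomorphism~\eqref{isoM} holds if and only if $H^1(P,E_K)\cong\Hom(P,\Q/\Z)$ as $G/P$-modules, where $G/P$ acts on $P$ by conjugation.
\end{enumerate}
\end{introthm}

\bigskip

All modules below are finitely generated, and a \textit{lattice} is a module that is free over $\Z_p$. Ranks are taken over $\Z_p$, and groups act trivially on $\Z_p$ and $\Q_p$. For a finite group $P$, we denote by $I_P$ the augmentation ideal of $\Z_p[P]$ and by $M_P=M/I_PM$ the coinvariants of a $\Z_p[P]$-module $M$.

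\section{Preliminaries}

The three lemmas of this section are textbook facts. Proofs are included so that \eqref{DH} is the only substantial result we quote.

\subsection{The lemmas of Nakayama and Maschke}

\begin{lemm}\label{lemm-Nak}
Let $P$ be a normal $p$-subgroup of a finite group $G$, and let $M$ be a $\Z_p[G]$-module. If $M_P$ can be generated by $d$ elements over $\Z_p[G/P]$, then $M$ can be generated by $d$ elements over $\Z_p[G]$.
\end{lemm}

\begin{proof}
Lifts of the generators span a $\Z_p[G]$-submodule $M'$ with $M=M'+I_PM$. The ring $\Z_p[P]$ is local, so $M=M'$ by Nakayama's lemma.
\end{proof}

\begin{lemm}[{cf.\ \cite[\S 15.5]{Serre}}]\label{lemm-Maschke}
Let $H$ be a finite group with $p\nmid|H|$.
\begin{enumerate}
\item Every $\Z_p[H]$-lattice is projective.
\item Two $\Z_p[H]$-lattices $A$ and $B$ with $\Q_p\otimes A\cong\Q_p\otimes B$ as $\Q_p[H]$-modules are isomorphic.
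\end{enumerate}
\end{lemm}

\begin{proof}
(i) A surjection onto a lattice has a $\Z_p$-linear section. Averaging over $H$ makes the section equivariant.

(ii) We may assume that $A\subseteq B$ with $C=B/A$ finite. Multiplication by $p$ gives exact sequences
\[
0\to C[p]\to C\to C\to C/pC\to0,\qquad 0\to C[p]\to A/pA\to B/pB\to C/pC\to 0 .
\]
Hence $A/pA$ and $B/pB$ have the same composition factors, and they are isomorphic by Maschke's theorem. By (i), an isomorphism lifts to an $H$-map $A\to B$. This map is surjective by Nakayama's lemma and injective because the ranks agree.
\end{proof}

\subsection{Cohomology and coinvariants}

\begin{lemm}\label{lemm-torsion}
Let $P$ be a finite $p$-group, $M$ a $\Z_p[P]$-lattice, and $T$ the torsion subgroup of $M_P$. Then $T=\widehat H^{-1}(P,M)$, and $|P|$ annihilates $T$. If $P$ is cyclic, then $H^1(P,M)\cong T$ as groups.
\end{lemm}

\begin{proof}
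Let $M_0$ be the kernel of $\tr_P$ on $M$. By definition, $\widehat H^{-1}(P,M)$ is the subgroup $M_0/I_PM$ of $M_P$. It is killed by $|P|$, since $|P|-\tr_P\in I_P$. The quotient $M/M_0\cong\tr_PM$ is torsion-free, so this subgroup is $T$. If $P=\langle\sigma\rangle$, then $c\mapsto c(\sigma)$ identifies the $1$-cocycles with $M_0$ and the $1$-coboundaries with $(\sigma-1)M=I_PM$.
\end{proof}

For a $p$-subgroup $P$ of the Galois group of $K/k$, the groups $\widehat H^i(P,E_K)$ are finite $p$-groups. As $\Z_p$ is flat over $\Z$, the natural maps give isomorphisms
\begin{equation}\label{flat}
\widehat H^i(P,E_K)\cong\widehat H^i(P,\EE_K).
\end{equation}

\section{Determination of Galois modules by coinvariants}

\subsection{A proposition on lattices}

Let $G=P\times H$, where $P$ is any finite $p$-group and $H$ is a finite group with $p\nmid|H|$. Let $n\ge0$, and let $M$ be a $\Z_p[G]$-lattice with
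\begin{equation}\label{rational}
\Q_p\oplus(\Q_p\otimes M)\cong\Q_p[G]^{n+1}.
\end{equation}
Denote by $T$ the torsion subgroup of the $\Z_p[H]$-module $M_P$.

\begin{prop}\label{prop-main}
The following are equivalent:
\begin{enumerate}
\item $M\cong\Z_p[G]/(\tr_G)\oplus\Z_p[G]^n$;
\item $T\cong\Z/|P|\Z$ as a group;
\item $T$ is a cyclic group.
\end{enumerate}
\end{prop}

\begin{proof}
If (i) holds, then
\begin{equation}\label{model}
M_P\cong\Z_p[H]/(|P|\,\tr_H)\oplus\Z_p[H]^n,
\qquad\text{so}\qquad
T\cong\Z_p\tr_H\big/|P|\,\Z_p\tr_H .
\end{equation}
Thus (i) implies (ii), and (ii) clearly implies (iii). We now assume (iii) and deduce (i) in three steps.

\vskip 5pt
\noindent\textbf{Claim 1}: $H$ acts trivially on $T$.
\vskip 5pt

If $P=1$, then $T=0$. Suppose that $P\ne1$, and let $e=\tr_H/|H|$, a central idempotent of $\Z_p[G]$. Multiplying \eqref{rational} by $e$ gives $\Q_p\oplus(\Q_p\otimes eM)\cong\Q_p[P]^{n+1}$. So $eM$ has rank $(n+1)|P|-1>n|P|$, and cannot be generated by $n$ elements over $\Z_p[P]$. By Lemma~\ref{lemm-Nak}, the module $(eM)_P=e(M_P)$ cannot be generated by $n$ elements over $\Z_p$. But its rank is $n$, so its torsion subgroup $eT$ is non-zero. The cyclic $p$-group $T=eT\oplus(1-e)T$ is indecomposable, and therefore $T=eT$.

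\vskip 5pt
\noindent\textbf{Claim 2}: $M$ can be generated by $n+1$ elements over $\Z_p[G]$.
\vskip 5pt

Let $L$ be the $\Z_p[H]$-lattice $M_P/T$. Taking $P$-coinvariants in \eqref{rational} gives $\Q_p\oplus(\Q_p\otimes L)\cong\Q_p[H]^{n+1}$. By (iii) and Claim~1, the $\Z_p[H]$-module $T$ is a quotient of $\Z_p$. We obtain a surjection
\[
\Z_p[H]^{n+1}\;\cong\;\Z_p\oplus L\;\twoheadrightarrow\;T\oplus L\;\cong\;M_P ,
\]
where the first isomorphism comes from Lemma~\ref{lemm-Maschke}~(ii) and the last from Lemma~\ref{lemm-Maschke}~(i). The claim follows from Lemma~\ref{lemm-Nak}.

\vskip 5pt
\noindent\textbf{Claim 3}: $M\cong\Z_p[G]/(\tr_G)\oplus\Z_p[G]^n$.
\vskip 5pt

By Claim~2, we can write $M=\Z_p[G]^{n+1}/N$. Comparing characters in \eqref{rational}, we see that $N$ has rank one and trivial $G$-action. The invariants of $\Z_p[G]$ are $\Z_p\tr_G$, so $N=\Z_p\tr_Gv$ for some non-zero vector $v\in\Z_p^{n+1}$. This vector is not divisible by $p$, since otherwise $\tr_Gv/p$ would give an element of order $p$ in $M$. Hence $v$ belongs to a $\Z_p$-basis $v,v_1,\dots,v_n$ of $\Z_p^{n+1}$. These vectors also form a $\Z_p[G]$-basis of $\Z_p[G]^{n+1}$, and so
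\[
M\cong\big(\Z_p[G]v\big/\Z_p\tr_Gv\big)\oplus\bigoplus_{i=1}^n\Z_p[G]v_i\cong\Z_p[G]/(\tr_G)\oplus\Z_p[G]^n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theo-main}}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo-main}}]
By \eqref{DH}, the lattice $M=\EE_K$ satisfies \eqref{rational} with $n=r_k$. Since $P$ is cyclic, Lemma~\ref{lemm-torsion} and \eqref{flat} give $T\cong H^1(P,E_K)$. The theorem is now the equivalence of (i) and (ii) in Proposition~\ref{prop-main}.
\end{proof}

\begin{rema}
Let $P\neq1$, and let $\mathfrak m$ be the maximal ideal of $\Z_p[P]$. Then
\[
\dim_{\F_p}M/\mathfrak mM=(n+1)|H|-1+\dim_{\F_p}T/pT .
\]
Proposition~\ref{prop-main} is therefore a reformulation of \cite[Prop.~3.1]{LL}, which characterizes (i) by the equality $\dim_{\F_p}M/\mathfrak mM=(n+1)|H|$. So that result, in which $P$ need not be cyclic, is also reproved here.
\end{rema}

\begin{rema}\label{rema-credit}
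Two ideas above come from the proof of \cite[Lem.~3.2]{LL}. Lee and Lim bound the number of generators of each $H$-isotypic component from below by means of its rank, and Claim~1 uses this bound for the trivial character. They also present the trivial isotypic component over the group ring of $P$ with a relation module of rank one. Claim~3 does the same for all of $M$ over $\Z_p[G]$, with a change of basis in place of their duality argument. The simplification comes from Claim~2. Keeping the $\Z_p[H]$-structure of $M_P$, and not only the dimension of its reduction modulo $p$, produces generators over $\Z_p[G]$ directly, so the indecomposable summands of $M$ never have to be found.
\end{rema}

\section{Proof of Theorem \ref{theo-normal}}

Now let $P$ be a normal Sylow $p$-subgroup of the Galois group $G$ of $K/k$, and put $H=G/P$, $M=\EE_K$ and $n=r_k$. By Lemma~\ref{lemm-torsion} and \eqref{flat}, the torsion subgroup $T$ of $M_P$ is isomorphic to $\widehat H^{-1}(P,E_K)$ as an $H$-module.

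\begin{proof}[\textbf{Proof of Theorem~\ref{theo-normal}}]
(i) If \eqref{isoM} holds, then the computation \eqref{model} remains valid, and shows that $T$ is cyclic of order $|P|$ with trivial $H$-action. Conversely, suppose that $T$ is cyclic with trivial $H$-action. Then Claim~1 holds by assumption. The proofs of Claims~2 and~3 use $H$ only as the quotient $G/P$, so they apply unchanged and give \eqref{isoM}.

(ii) Let $P=\langle\sigma\rangle$. The projection $M\to M_P$ induces an $H$-equivariant map
\[
H^1(P,M)\longrightarrow H^1(P,M_P)=\Hom(P,T).
\]
As $|P|$ annihilates $T$, evaluation at $\sigma$ is a group isomorphism $\Hom(P,T)\to T$. The composite of the two maps is the isomorphism of Lemma~\ref{lemm-torsion}. Hence $H^1(P,E_K)\cong\Hom(P,T)$ as $H$-modules.

If \eqref{isoM} holds, then $T\cong\Z/|P|\Z$ with trivial action, so $\Hom(P,T)\cong\Hom(P,\Q/\Z)$. Conversely, suppose that these two $H$-modules are isomorphic. Then $T$ is cyclic of order $|P|$. An element $h\in H$ acts on $P$ and on $T$ through units $a$ and $b$ of $\Z/|P|\Z$, respectively. It acts on $\Hom(P,T)$ by $ba^{-1}$ and on $\Hom(P,\Q/\Z)$ by $a^{-1}$. Thus $b=1$ for every $h$, and \eqref{isoM} follows from (i).
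\end{proof}

\begin{rema}
Claim~1 can fail for lattices over a semidirect product. Let $G$ be dihedral of order $2p$ with $p$ odd. The augmentation ideal $M=I_G$ satisfies \eqref{rational} with $n=0$, and $T\cong\widehat H^{-2}(P,\Z_p)\cong P$ is cyclic. However, $G/P$ acts on $T$ by inversion, so $I_G\not\cong\Z_p[G]/(\tr_G)$.
\end{rema}

\begin{thebibliography}{9}

\bibitem{Burns}
D.~Burns, \emph{On the Galois structure of units in number fields}, Proc. London Math. Soc. (3) \textbf{66} (1993), 71--91.

\bibitem{BLM}
D.~Burns, D.~Lim and C.~Maire, \emph{On the existence of Minkowski units}, arXiv:2401.00181.

\bibitem{Gras}
G.~Gras, \emph{Class Field Theory: From Theory to Practice}, Springer Monographs in Mathematics, Springer, 2003.

\bibitem{Jones}
A.~Jones, \emph{Integral representations of the direct product of groups}, Canad. J. Math. \textbf{15} (1963), 625--630.

\bibitem{KO}
T.~Kataoka and M.~Ozaki, \emph{Construction of a $p$-extension of number fields whose unit group has prescribed Galois module structure}, arXiv:2603.17395.

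\bibitem{KL}
A.~Kumon and D.~Lim, \emph{On Krull--Schmidt decompositions of unit groups of number fields}, arXiv:2403.09420.

\bibitem{LL}
W.~Lee and D.~Lim, \emph{Local Minkowski units in non-abelian extensions with cyclic Sylow $p$-subgroups}, arXiv:2608.13312.

\bibitem{Serre}
J.-P.~Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\end{thebibliography}

\end{document}
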